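\documentclass{amsart}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cont{\mathfrak c}
\def\plim#1{#1\text{-}\!\lim_n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ded}{ded}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Countably Compact Groups]{Cardinality and Algebraic Structure of Countably Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1980 E.~van Douwen asked whether every infinite countably compact topological group $G$ satisfies $|G|^\omega=|G|$. Counterexamples of cardinality less than $2^\cont$ are known to be consistent. We prove in $ZFC$ that the answer is positive whenever $|G|\geq\beth_\omega$. Under the Singular Cardinals Hypothesis it is positive whenever $|G|\geq 2^\cont$. The same method shows that a countably compact abelian group $G$ of torsion-free rank $r\geq\beth_\omega$ satisfies $|dG|=r$ for some positive integer $d$.

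We also prove a converse, assuming that there are $\cont$ non-isomorphic selective ultrafilters. Under the Generalized Continuum Hypothesis this describes the abelian groups of arbitrary size which admit a countably compact group topology, apart from the groups of rank $\aleph_1$ with $\min_d|dG|=\aleph_2$. Finally, the Dikranjan--Shakhmatov description of the abelian groups which admit a separable countably compact group topology is shown to be independent of $ZFC$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Topological groups are Hausdorff unless the contrary is stated. A space is \textit{countably compact} if every sequence in it has a cluster point. We write $\cont=2^\omega$, $\N=\{1,2,\ldots\}$ and $\T=\mathbb R/\Z$. For an abelian group $G$ and an integer $n\geq 0$, let $G[n]=\{x\in G: nx=0\}$, so that $G[0]=G$, and let $dG[n]=\{dx: x\in G[n]\}$. The torsion-free rank of $G$ is denoted by $r(G)$, and we put
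$$
\delta(G)=\min\{|dG|: d\in\N\}.
$$
Clearly $r(G)\leq\delta(G)$. The group $G$ is \textit{bounded} if $\delta(G)=1$; otherwise $\delta(G)$ is infinite.

Countably compact groups are much less well understood than pseudocompact ones, even in the separable case. A.~Leiderman, S.~Morris and M.~Tkachenko \cite{LMT} realized all precompact groups of weight at most $\cont$ as closed subgroups of separable pseudocompact groups. For countable compactness they obtained one non-separable example, under $CH$, from the group of A.~Hajnal and I.~Juh\'asz \cite{HJ}. We study two older and more basic problems where the same contrast appears. For both, consistent answers are known in the range of cardinalities open to separable groups, that is, up to $2^\cont$. We show that large groups behave differently.

The first problem concerns cardinality. E.~van Douwen \cite{vD} proved under $GCH$ that every infinite pseudocompact group satisfies $|G|^\omega=|G|$. Without $GCH$ this can fail at arbitrarily large cardinals, since there is a pseudocompact group of cardinality $\kappa$ whenever $\tau^\omega\leq\kappa\leq 2^\tau$ for some infinite $\tau$. He asked whether the equality holds in $ZFC$ for countably compact groups. A.~Tomita \cite{Tom} constructed by forcing a counterexample of cardinality $\aleph_\omega<2^\cont$.

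The second problem is to describe the abelian groups which admit a countably compact group topology (see \cite{DS07}). D.~Dikranjan and M.~Tkachenko \cite{DT} solved it under Martin's Axiom for groups of size $\cont$. D.~Dikranjan and D.~Shakhmatov \cite{DS05} solved it in a forcing model for groups of size at most $2^\cont$, and asked whether their description is valid in $ZFC$. For larger groups there are constructions from selective ultrafilters in special classes: torsion groups \cite{CT}, rational vector spaces \cite{BRT} and free abelian groups \cite{BHRT}. In $ZFC$, a Boolean countably compact group without non-trivial convergent sequences was found in \cite{HMRS}, and a torsion-free one in \cite{TR}. The corresponding problem for pseudocompact groups has recently been solved in \cite{DDS}.

In Section~\ref{Sec:Card} we prove in $ZFC$ that \emph{every countably compact group $G$ with $|G|\geq\beth_\omega$ satisfies $|G|^\omega=|G|$} (Theorem~\ref{Th:vD}). Commutativity is not assumed. Under the Singular Cardinals Hypothesis ($SCH$), the bound $\beth_\omega$ can be replaced by $2^\cont$. The same argument gives an algebraic restriction which pseudocompact groups do not obey. By Theorem~\ref{Th:rank}, an unbounded countably compact abelian group satisfies $\delta(G)\leq r(G)^\cont$, and $\delta(G)=r(G)$ if $\delta(G)\geq\beth_\omega$.

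In Section~\ref{Sec:Sep} we bound $\delta(G)$ by the number of branches which a tree of size $r(G)$ can have. It follows that the description in \cite{DS05} is independent of $ZFC$ (Theorem~\ref{Th:Ind}).

In Section~\ref{Sec:Con} we consider the following conditions on an abelian group $G$:
\begin{enumerate}
\item[(A)] for all $d\geq 1$ and $n\geq 0$, the cardinal $\kappa=|dG[n]|$ is finite or satisfies $\kappa^\omega=\kappa$;
\item[(B)] $G$ is bounded or $r(G)=\delta(G)$.
\end{enumerate}
By Theorem~\ref{Th:Con}, if there are $\cont$ non-isomorphic selective ultrafilters, then every group satisfying (A) and (B) admits a countably compact group topology. We deduce that \emph{under $GCH$, conditions {\rm (A)} and {\rm (B)} are necessary and sufficient, unless $r(G)=\aleph_1$ and $\delta(G)=\aleph_2$} (Theorem~\ref{Th:GCH}). This one borderline case is left open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
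\section{Background Results}
We list here the known facts on which the proofs depend. A \textit{character} of an abelian group is a homomorphism to $\T$.

\begin{theorem}\label{Th:CR}{\rm (Comfort--Ross, \cite{CR})}
Every countably compact group is precompact. Hence its points are separated by continuous homomorphisms to the unitary groups $U(n)$, and by continuous characters if the group is abelian.
\end{theorem}

\begin{theorem}\label{Th:PS}{\rm (See \cite{vD} and \cite{DS98})}
An infinite countably compact group has cardinality at least $\cont$. A countably compact abelian group $G$ is bounded or satisfies $r(G)\geq\cont$.
\end{theorem}

\begin{theorem}\label{Th:DS}{\rm (Dikranjan--Shakhmatov, \cite{DS05})}
The following statement is consistent with $ZFC+CH$.
\begin{enumerate}
\item[{\rm (DS)}] An abelian group $G$ admits a separable countably compact group topology if and only if $|G|\leq 2^\cont$, either $G$ is bounded or $r(G)\geq\cont$, and each group $dG[n]$ with $d,n\in\N$ is finite or has cardinality at least $\cont$.
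\end{enumerate}
\end{theorem}

We use the Revised $GCH$ Theorem in its covering form.

\begin{theorem}\label{Th:Sh}{\rm (Shelah, \cite[Theorem~0.1]{Sh})}
For every cardinal $\kappa\geq\beth_\omega$ there are an infinite cardinal $\nu<\beth_\omega$ and a family $\mathcal P$ of at most $\kappa$ subsets of $\kappa$, each of size less than $\beth_\omega$, such that every subset of $\kappa$ of size less than $\beth_\omega$ is covered by at most $\nu$ members of $\mathcal P$.
\end{theorem}

\begin{theorem}\label{Th:Kul}{\rm (Kulikov, \cite[Theorems~18.1 and~28.2]{Fuchs})}
Every subgroup of a direct sum of cyclic groups is a direct sum of cyclic groups. If $G$ is a pure subgroup of an abelian group $L$ and $L/G$ is a direct sum of cyclic groups, then $G$ is a direct summand of $L$.
\end{theorem}

The characters of an abstract abelian group $A$ form a compact group $\Hom(A,\T)$ under pointwise convergence. By Pontryagin duality, a subgroup of $\Hom(A,\T)$ which separates the points of $A$ is dense. The distance from $t\in\T$ to $0$ is denoted by $\|t\|$.

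All ultrafilters are free ultrafilters on $\omega$. We identify an abelian group $G$ with the subgroup of classes of constant sequences in the ultrapower $G^\omega/p$. This subgroup is pure. An ultrafilter $p$ is \textit{selective} if every function on $\omega$ is constant or injective on a member of $p$. In that case, for every countable subfamily of $p$, some member of $p$ is almost contained in all sets of the subfamily. Two ultrafilters are \textit{isomorphic} if an injection defined on a member of the first carries it to the second. Under $CH$ or Martin's Axiom there are $2^\cont$ pairwise non-isomorphic selective ultrafilters (see \cite{Bl}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cardinality and rank}\label{Sec:Card}
The idea of this section is to compare many homomorphisms from one small free group to $G$. Each homomorphism gives a table which lists a cluster point for the image of every sequence. We show that no table is covered by a few of the others, and this bounds the number of homomorphisms.

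For an infinite cardinal $\lambda$, let $F_\lambda$ be the free group with generators $a_{k,\xi}$, where $k\in\N$ and $\xi<\lambda$. We say that homomorphisms $\varphi,\psi\colon F_\lambda\to G$ are \textit{apart} if there is $k\in\N$ such that
\begin{equation}\label{Eq:apart}
\varphi(a_{k,\xi}a_{k,\eta}^{-1})\neq\psi(a_{k,\xi}a_{k,\eta}^{-1})\quad\mbox{for all distinct }\xi,\eta<\lambda.
\end{equation}

\begin{lemma}\label{Le:sep}
Let $G$ be a countably compact group and $\nu$ an infinite cardinal. Suppose that either $\lambda=\nu=\omega$ or $\lambda=(2^\nu)^+$. Let $\varphi_i,\psi_i\colon F_\lambda\to G$ be apart for each $i<\nu$. Then there is a sequence $\sigma\in F_\lambda^\omega$ such that, for each $i<\nu$, the sequences $\varphi_i\circ\sigma$ and $\psi_i\circ\sigma$ have no common cluster point.
\end{lemma}

\begin{proof}
Put $F=F_\lambda$ and $E_i=\{w\in F:\varphi_i(w)=\psi_i(w)\}$. By (\ref{Eq:apart}), the subgroup $E_i$ has infinite index in $F$.\smallskip

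Case~1. $\lambda=\nu=\omega$. Give $F$ the coarsest group topology, not necessarily Hausdorff, which makes all $\varphi_i$ and $\psi_i$ continuous. Since $G$ is precompact, finitely many translates of any non-empty open set cover $F$. Hence each $E_i$ has empty interior.

Let $W_0=F$. Given a non-empty open set $W_i$, pick $\sigma(i)\in W_i\setminus E_i$. Choose an open neighborhood $W_{i+1}\subset W_i$ of $\sigma(i)$ such that $\varphi_i(W_{i+1})$ and $\psi_i(W_{i+1})$ have disjoint closures. Since $\sigma(n)\in W_{i+1}$ for all $n\geq i$, the sequence $\sigma$ is as required.\smallskip

Case~2. $\lambda=(2^\nu)^+$. Let $I_k$ be the set of $i<\nu$ such that $\varphi_i$ and $\psi_i$ satisfy (\ref{Eq:apart}) for $k$. We define elements $w_k\in F$ and decreasing normal subgroups $N_k$ of index at most $2^\nu$, with $w_k\in N_{k-1}w_{k-1}$. Let $w_0$ be the identity and $N_0=F$.

Let $k\geq 1$. There is a set $Z\subset\lambda$ of size $\lambda$ such that the elements $a_{k,\xi}$ with $\xi\in Z$ lie in one coset of $N_{k-1}$. Fix $\zeta\in Z$ and put
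$$
u_\xi=a_{k,\xi}a_{k,\zeta}^{-1}w_{k-1}\in N_{k-1}w_{k-1}\qquad(\xi\in Z).
$$
Since $u_\xi u_\eta^{-1}=a_{k,\xi}a_{k,\eta}^{-1}$, each $E_i$ with $i\in I_k$ contains $u_\xi$ for at most one $\xi$. As $\lambda>\nu$, some $u_\xi$ lies in none of these subgroups. Call it $w_k$.

For each $i\in I_k$ choose a continuous homomorphism $\pi_i\colon G\to U(n_i)$ with $\pi_i\varphi_i(w_k)\neq\pi_i\psi_i(w_k)$. Let $N_k$ be the intersection of $N_{k-1}$ with the kernels of all $\pi_i\varphi_i$ and $\pi_i\psi_i$, where $i\in I_k$. Its index is at most $2^\nu\cdot\cont^\nu=2^\nu$.

Put $\sigma(n)=w_n$ and let $i\in I_k$. We have $w_n\in N_kw_k$ for all $n\geq k$. So $\pi_i$ takes the value $\pi_i\varphi_i(w_k)$ at every cluster point of $\varphi_i\circ\sigma$, and the different value $\pi_i\psi_i(w_k)$ at every cluster point of $\psi_i\circ\sigma$.
\end{proof}

\begin{definition}\label{Def:tame}
An infinite cardinal $\kappa$ is \textit{tame} if there are cardinals $\nu,\lambda$ as in Lemma~\ref{Le:sep}, with $\lambda^\omega\leq\kappa$, and a family $\mathcal P$ of at most $\kappa$ subsets of $\kappa$ such that every subset of $\kappa$ of size at most $\lambda^\omega$ is equal to the union of at most $\nu$ members of $\mathcal P$.
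\end{definition}

\begin{lemma}\label{Le:tame}
An infinite cardinal $\kappa$ is tame in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] $\kappa^\cont=\kappa$;
\item[{\rm (b)}] $\cf\kappa=\omega$ and $\tau^\cont\leq\kappa$ for all $\tau<\kappa$;
\item[{\rm (c)}] $\kappa\geq\beth_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) take $\lambda=\nu=\omega$. Let $\mathcal P$ consist of all subsets of $\kappa$ of size at most $\cont$ in (a), and of all bounded ones in (b).

In (c) take $\nu$ and $\mathcal P$ from Theorem~\ref{Th:Sh}, and close $\mathcal P$ under subsets. Since $\beth_\omega$ is a strong limit cardinal, we still have $|\mathcal P|\leq\kappa$, and $\lambda=(2^\nu)^+$ satisfies $\lambda^\omega<\beth_\omega$.
\end{proof}

The next proposition is the source of both theorems of this section.

\begin{proposition}\label{Pr:count}
Let $\kappa$ be tame, with $\nu,\lambda,\mathcal P$ as in Definition~\ref{Def:tame}. Let $G$ be a countably compact group and $X\subset G$ a set of size at most $\kappa$. Let $h_m$, for $m\in\N$, be continuous endomorphisms of $G$ such that $G=\bigcup_m h_m^{-1}(X)$. Suppose that $\Phi$ is a family of homomorphisms $F_\lambda\to G$ such that $h_m\varphi$ and $h_m\psi$ are apart for all $m\in\N$ and all distinct $\varphi,\psi\in\Phi$. Then $|\Phi|\leq\kappa$.
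\end{proposition}

\begin{proof}
The set $\Omega=F_\lambda^\omega\times\N\times X$ has size at most $\kappa$, so we identify it with a subset of $\kappa$. Let $\varphi\in\Phi$. For each $\sigma\in F_\lambda^\omega$ choose a cluster point $z$ of $\varphi\circ\sigma$ and $m\in\N$ such that $x=h_m(z)\in X$. Then $x$ is a cluster point of $h_m\varphi\circ\sigma$. The chosen triples $(\sigma,m,x)$ form a set $T_\varphi\subset\Omega$ of size $\lambda^\omega$.

Call $\varphi$ \textit{isolated} if some member of $\mathcal P$ is contained in $T_\varphi$ but in no $T_\psi$ with $\psi\neq\varphi$. There are at most $\kappa$ isolated homomorphisms, so it suffices to show that every $\varphi\in\Phi$ is isolated.

Suppose that $\varphi$ is not. Write $T_\varphi=\bigcup_{i<\nu}P_i$ with $P_i\in\mathcal P$, and choose $\psi_i\in\Phi\setminus\{\varphi\}$ with $P_i\subset T_{\psi_i}$. Apply Lemma~\ref{Le:sep} to the pairs $(h_m\varphi,h_m\psi_i)$, where $m\in\N$ and $i<\nu$, and let $\sigma$ be the resulting sequence. Some triple $(\sigma,m,x)$ belongs to $T_\varphi$, and hence to some $T_{\psi_i}$. Then $x$ is a common cluster point of $h_m\varphi\circ\sigma$ and $h_m\psi_i\circ\sigma$, a contradiction.
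\end{proof}

To produce homomorphisms which are apart we use a simple observation. Let $\mu\geq\lambda$ be uncountable. Then every group of cardinality at least $\mu$ contains elements $z_{\alpha,\xi}$, for $\alpha<\mu$ and $\xi<\lambda$, such that
\begin{equation}\label{Eq:z}
z_{\alpha,\xi}z_{\alpha,\eta}^{-1}\neq z_{\beta,\xi}z_{\beta,\eta}^{-1}\quad\mbox{whenever }\alpha\neq\beta\mbox{ and }\xi\neq\eta.
\end{equation}
Indeed, order $\mu\times\lambda$ in type $\mu$ and choose each element outside the subgroup generated by the preceding ones.

\begin{theorem}\label{Th:vD}
Let $G$ be a countably compact group whose cardinality is tame. Then $|G|^\omega=|G|$. In particular, this equality holds whenever $|G|\geq\beth_\omega$.
\end{theorem}

\begin{proof}
Let $\kappa=|G|$ and take $\lambda$ from Definition~\ref{Def:tame}. Choose elements of $G$ satisfying (\ref{Eq:z}) with $\mu=\kappa$. For $f\colon\N\to\kappa$ define $\varphi_f\colon F_\lambda\to G$ by $\varphi_f(a_{k,\xi})=z_{f(k),\xi}$. If $f(k)\neq g(k)$, then $\varphi_f$ and $\varphi_g$ satisfy (\ref{Eq:apart}) for this $k$. Proposition~\ref{Pr:count}, with $X=G$ and each $h_m$ the identity, gives $\kappa^\omega\leq\kappa$.
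\end{proof}

The $\Sigma$-product of $\kappa$ copies of $\Z(2)$ is countably compact and has size $\kappa^\omega$. Thus a cardinal $\kappa\geq\beth_\omega$ is the size of a countably compact group if and only if $\kappa^\omega=\kappa$. Below $\beth_\omega$ we have the following.

\begin{corollary}\label{Cor:SCH}
No countably compact group has cardinality $(2^\cont)^{+\omega}$. Under $SCH$, every countably compact group with $|G|\geq 2^\cont$ satisfies $|G|^\omega=|G|$.
\end{corollary}

\begin{proof}
By Hausdorff's formula, $(2^\cont)^{+\omega}$ satisfies (b) of Lemma~\ref{Le:tame}. Under $SCH$, so does every $\kappa\geq 2^\cont$ with $\kappa^\omega>\kappa$ (see \cite[Theorem~5.22]{Jech}).
\end{proof}

\begin{theorem}\label{Th:rank}
Let $G$ be an unbounded countably compact abelian group. Then $\delta(G)\leq\kappa$ for every tame cardinal $\kappa\geq r(G)$. In particular, $\delta(G)\leq r(G)^\cont$, and $\delta(G)=r(G)$ whenever $\delta(G)\geq\beth_\omega$.
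\end{theorem}

\begin{proof}
Take $\lambda$ from Definition~\ref{Def:tame}. Let $X$ be a free subgroup of $G$ such that $G/X$ is torsion, and let $h_m$ be multiplication by $m$. Then $|X|\leq\kappa$ and $G=\bigcup_m h_m^{-1}(X)$.

Suppose that $|kG|>\kappa$ for every $k\in\N$. For each $k$ choose elements $z^k_{\alpha,\xi}\in kG$ satisfying (\ref{Eq:z}) with $\mu=\kappa^+$. For $\alpha<\kappa^+$ define $\varphi_\alpha\colon F_\lambda\to G$ so that $k\varphi_\alpha(a_{k,\xi})=z^k_{\alpha,\xi}$. If $\alpha\neq\beta$, then $h_m\varphi_\alpha$ and $h_m\varphi_\beta$ satisfy (\ref{Eq:apart}) for $k=m$. This contradicts Proposition~\ref{Pr:count}.

The cardinal $r(G)^\cont$ is tame, so $\delta(G)\leq r(G)^\cont$. If $\delta(G)\geq\beth_\omega$, this inequality forces $r(G)\geq\beth_\omega$, and then $r(G)$ itself is tame.
\end{proof}

\begin{example}\label{Ex:H}
For an infinite cardinal $\kappa=\kappa^\omega$, let $H_\kappa$ be the subgroup of $\T^\kappa$ generated by the torsion elements and the elements of countable support. It is pseudocompact, since it contains the dense countably compact $\Sigma$-product. For each $n\in\N$ the group $H_\kappa[n]=\Z(n)^\kappa$ is compact. Further, $H_\kappa$ is divisible, $r(H_\kappa)=\kappa$ and $\delta(H_\kappa)=2^\kappa$. By Theorem~\ref{Th:rank}, the abstract group $H_{2^\cont}$ admits no countably compact group topology.
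\end{example}

\begin{question}
Can $SCH$ be omitted from Corollary~\ref{Cor:SCH}?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Separable groups}\label{Sec:Sep}
Theorem~\ref{Th:rank} says nothing about separable groups, since their size is at most $2^\cont$. Here we give a bound which can be effective in that range.

By a \textit{branch} of a tree we mean a downward closed chain. For an infinite cardinal $\kappa$, let $\ded\kappa$ be the supremum of the numbers of branches of trees with at most $\kappa$ nodes. Clearly $\kappa\leq\ded\kappa\leq 2^\kappa$.

\begin{theorem}\label{Th:ded}
Every unbounded countably compact abelian group $G$ satisfies $\delta(G)\leq\ded r(G)$.
\end{theorem}

\begin{proof}
Let $\kappa=r(G)$ and $\mu=\ded\kappa$. By Theorem~\ref{Th:PS}, $\kappa\geq\cont$. Take a free subgroup $X$ of size $\kappa$ such that $G/X$ is torsion. Choose continuous characters $\chi_\alpha$, for $\alpha<\kappa$, whose common kernel $L$ meets $X$ trivially. Then $L$ is a closed torsion subgroup, so $bL=0$ for some $b\in\N$ by Theorem~\ref{Th:PS}. For $\gamma\leq\kappa$, let $\pi_\gamma=(\chi_\alpha)_{\alpha<\gamma}\colon G\to\T^\gamma$.

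Suppose that $\delta(G)>\mu$. We construct closed subgroups $N_m$ of index at most $\mu$ and decreasing cosets $x_m+N_m$ such that
$$
m(x_m+N_m)\cap X=\emptyset\quad\mbox{for each }m\in\N.
$$
By countable compactness these cosets have a common point. No positive multiple of this point lies in $X$, which is the desired contradiction.

Put $N_0=G$ and $x_0=0$. Let $m\geq 1$ and $M=mN_{m-1}$. The group $bM$ has index at most $\mu$ in $bmG$, so $|bM|>\mu$. Since $bL=0$, the group $bM$ is a homomorphic image of $\pi_\kappa(M)$. Hence there is a least $\gamma\leq\kappa$ with $|\pi_\gamma(M)|>\kappa$. As $\kappa\geq\cont$, the ordinal $\gamma$ is a limit. The tree $\bigcup_{\alpha<\gamma}\pi_\alpha(M)$ has at most $\kappa$ nodes, and distinct elements of $\pi_\gamma(M)$ determine distinct branches. Thus
$$
\kappa<|\pi_\gamma(M)|\leq\mu.
$$
By the first inequality there is $x_m\in x_{m-1}+N_{m-1}$ with $\pi_\gamma(mx_m)\notin\pi_\gamma(X)$. By the second, the closed subgroup $N_m=\{z\in N_{m-1}:\pi_\gamma(mz)=0\}$ has index at most $\mu$. This completes the construction.
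\end{proof}

W.~Mitchell \cite{Mit} proved that $\ded\kappa<2^\kappa$ is consistent. We need this inequality for $\kappa=\cont$, so we adapt his argument.

\begin{lemma}\label{Le:model}
It is consistent with $ZFC$ that $\cont=\aleph_2$ and $\ded\cont<2^\cont$.
\end{lemma}

\begin{proof}
Assume $GCH$ in the ground model $V$, and let $\lambda=\aleph_{\omega_2}$. Let $\mathbb C$ add $\aleph_2$ Cohen reals. For $A\subset\lambda$, let $\mathbb P_A\in V$ be the poset of countable partial functions from $A$ to $2$. By the $\Delta$-system lemma, all products $\mathbb C\times\mathbb P_A\times\mathbb P_B$ are $\aleph_2$-cc. Force with $\mathbb C\times\mathbb P_\lambda$. This is a countably closed forcing followed by a ccc forcing, so $\aleph_1$ and hence all cofinalities are preserved. The usual count of names gives $\cont=\aleph_2$ and $2^{\aleph_1}=\lambda$ in the extension. By K\"onig's theorem, $2^\cont=\lambda^{\aleph_2}>\lambda$.

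Let $T$ be a tree on a subset of $\omega_2$ in the extension. It has at most $\aleph_2^{\aleph_1}=\lambda$ branches of cofinality at most $\omega_1$. By the chain condition, $T$ belongs to the intermediate model $W$ given by $\mathbb C\times\mathbb P_A$, for some $A\in V$ of size $\aleph_2$. In $W$ we have $2^{\aleph_2}=\aleph_3$, and the square of the remaining forcing $\mathbb P_{\lambda\setminus A}$ is $\aleph_2$-cc. So it suffices to show that all branches of cofinality $\omega_2$ lie in $W$.

Work in $W$. Suppose that a condition $r$ forces $\dot b$ to be a new branch of length $\gamma$, where $\cf\gamma=\omega_2$. Since $\dot b$ is new, we can choose recursively, for $\xi<\omega_2$, levels $\alpha_\xi<\beta_\xi<\gamma$ above all earlier ones and conditions $r^0_\xi,r^1_\xi\leq r$ which decide the same node of $\dot b$ at level $\alpha_\xi$ and different nodes at level $\beta_\xi$. If $\xi<\eta$, then $r^0_\eta$ and $r^1_\eta$ decide the same node at level $\beta_\xi$. Hence the pairs $(r^0_\xi,r^1_\xi)$ form an antichain of size $\aleph_2$, a contradiction. Thus $\ded\cont\leq\lambda$.
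\end{proof}

\begin{theorem}\label{Th:Ind}
The statement {\rm (DS)} is independent of $ZFC$. So is the statement that the abstract group $H_\cont$ of Example~\ref{Ex:H} admits a countably compact group topology.
\end{theorem}

\begin{proof}
The group $H_\cont$ satisfies the algebraic conditions in (DS). So it admits a separable countably compact group topology in the model of Theorem~\ref{Th:DS}. Since $r(H_\cont)=\cont$ and $\delta(H_\cont)=2^\cont$, Theorem~\ref{Th:ded} shows that it admits no countably compact group topology in the model of Lemma~\ref{Le:model}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Countably compact topologies on abelian groups}\label{Sec:Con}
We now turn to the sufficiency of conditions (A) and (B). The scheme of prescribing limits along selective ultrafilters, and then finding enough characters which respect them, is due to Tomita and his coauthors (see \cite{TW,MT,BHRT}). To apply it to an arbitrary group we must cover all sequences by $\cont$ subgroups of ultrapowers in which limits can be prescribed freely. Our first lemma provides these subgroups. It is a theorem of $ZFC$, in which forcing serves only to define them.

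For an ultrafilter $p$, let $K_p$ be the subgroup of $G^\omega$ consisting of the sequences which are constant on a member of $p$.

\begin{lemma}\label{Le:cyc}
Let $G$ be an infinite abelian group. One can assign to every ultrafilter $p$ and every $d\in\N$ a subgroup $M(p,d)$ of $G^\omega$ containing $K_p$ so that:
\begin{enumerate}
\item[{\rm (a)}] $M(p,d)/K_p$ is a direct sum of cyclic groups;
\item[{\rm (b)}] for each $g\in G^\omega$ there are an infinite set $A\subset\omega$ and $d\in\N$ such that $g\in M(p,d)$ whenever $A\in p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi=G^\omega$. Let $E$ be the direct sum of $|\Pi|$ copies of $\Q\oplus\Q/\Z$, and let $E_d\subset E$ be the direct sum of the corresponding copies of $\frac1{d!}\Z\oplus(\frac1{d!}\Z/\Z)$. Each $E_d$ is a direct sum of cyclic groups, and $E=\bigcup_d E_d$.

Force with the infinite subsets of $\omega$ ordered by almost inclusion. In the extension, the elements of the ground model group $\Pi$ which are constant on a member of the generic filter form a subgroup $\dot K$. The quotient $\Pi/\dot K$ has size at most $|\Pi|$, so its divisible hull embeds in $E$. Fix a name $\dot h$ which is forced to be a homomorphism $\Pi\to E$ with kernel $\dot K$. In the ground model put
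$$
M(p,d)=\{g\in\Pi: A\Vdash\dot h(g)=e\mbox{ for some }A\in p\mbox{ and }e\in E_d\}.
$$
Then (b) holds, because some condition decides $\dot h(g)$.

Since $p$ is a filter, $M(p,d)$ is a subgroup and $g\mapsto e$ is a well-defined homomorphism of it to $E_d$. If $g$ is constant on $A\in p$, then $A\Vdash\dot h(g)=0$. Conversely, suppose that $A\in p$ forces $\dot h(g)=0$. Then $g$ is injective on no infinite subset of $A$, so $g(A)$ is finite and $g\in K_p$. Thus $M(p,d)/K_p$ embeds in $E_d$, and (a) follows from Theorem~\ref{Th:Kul}.
\end{proof}

The next lemma is a variant of a diagonalization used in \cite{TW,MT}.

\begin{lemma}\label{Le:sel}
Let $p_j$, for $j\in\omega$, be pairwise non-isomorphic selective ultrafilters, and let $A_{j,m}\in p_j$ for $j,m\in\omega$. Then there are integers $n_0<n_1<\cdots$ and $j_i\leq n_i$ such that $\{n_i:j_i=j\}\in p_j$ for each $j$, and $n_i\in A_{j_i,m_i}$ for each $i$, where $m_0=0$ and $m_{i+1}=n_i+1$.
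\end{lemma}

\begin{proof}
We may assume that the sets $A_{j,m}$ decrease as $m$ grows. Choose $X_j\in p_j$ almost contained in every $A_{j,m}$, with $X_j\subset A_{j,j}$ and $\min X_j\geq j$. Choose integers $0=t_0<t_1<\cdots$ such that
\begin{equation}\label{Eq:t}
X_j\cap[t_{l+1},\infty)\subset A_{j,t_l}\quad\mbox{for all }j,l\in\omega.
\end{equation}
This is possible because the inclusion is automatic for $j\geq t_l$. Put $f(n)=l$ for $t_l\leq n<t_{l+1}$, and call $n,n'$ \textit{close} if $|f(n)-f(n')|\leq 1$. Shrink each $X_j$ so that $f$ is injective and has constant parity on it. Then distinct points of $X_j$ are not close.

Let $j\neq k$. Closeness between $X_j$ and $X_k$ is the union of three partial bijections, none of which carries $p_j$ to $p_k$. Hence there are $Y_{j,k}\in p_j$ and $Y_{k,j}\in p_k$ such that no point of the first set is close to a point of the second. Take $Z_j\in p_j$, with $Z_j\subset X_j$, which is almost contained in every $Y_{j,k}$ and is contained in $Y_{j,k}$ for $k<j$. For $k<j$, a point of $Z_j$ can be close to a point of $Z_k$ only if the latter lies in the finite set $Z_k\setminus Y_{k,j}$. So, after deleting finitely many points from each $Z_j$, no points of different sets $Z_j$ are close.

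Let $n_0<n_1<\cdots$ enumerate $\bigcup_j Z_j$, and let $n_i\in Z_{j_i}$. Clearly $n_0\in A_{j_0,0}$. For $i\geq 1$ and $l=f(n_{i-1})+1$ we have $m_i\leq t_l$ and $n_i\geq t_{l+1}$. Hence $n_i\in A_{j_i,m_i}$ by (\ref{Eq:t}).
\end{proof}

\begin{lemma}\label{Le:char}
Let $G$ be an abelian group, $a\in G\setminus\{0\}$, and let $p_j$ be as in Lemma~\ref{Le:sel}. For each $j$, let $C_j$ be a countable subgroup of $G^\omega$ whose image in $G^\omega/p_j$ meets $G$ trivially. Then there is a character $\chi$ of $G$ such that $\chi(a)\neq 0$ and $\plim{p_j}\chi(\tau(n))=0$ for all $j\in\omega$ and $\tau\in C_j$.
\end{lemma}

\begin{proof}
Let $K=\Hom(G,\T)$ and $C_j=\{\tau_{j,l}:l\in\omega\}$. Consider the open sets
$$
O(j,m,n)=\{\chi\in K:\|\chi(\tau_{j,l}(n))\|<1/(m+1)\mbox{ for all }l\leq m\}.
$$

\noindent\textbf{Claim.} \textit{If $U\subset K$ is open and non-empty, then $\{n:U\cap O(j,m,n)\neq\emptyset\}\in p_j$.}\smallskip

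Put $G^*=G^\omega/p_j$. Each sequence $(\chi_n)$ in $K$ defines a character $[g]\mapsto\plim{p_j}\chi_n(g(n))$ of $G^*$. These characters form a group. They separate the points of $G^*$, because each non-zero $x\in G$ satisfies $\|\chi(x)\|\geq 1/4$ for some $\chi\in K$. So they are dense in $\Hom(G^*,\T)$.

By the assumption on $C_j$, any element of $U$ extends to a character of $G^*$ which vanishes on the image of $C_j$. Approximating this character, we find a sequence $(\chi_n)$ whose $p_j$-limit in $K$ lies in $U$ and which satisfies $\|\plim{p_j}\chi_n(\tau_{j,l}(n))\|<1/(m+1)$ for $l\leq m$. Then the set of $n$ with $\chi_n\in U\cap O(j,m,n)$ belongs to $p_j$. This proves the Claim.\smallskip

Whenever an open set $U$ meets $O(j,m,n)$, fix a non-empty open set $U(j,m,n)$ whose closure lies in $U\cap O(j,m,n)$. Let $U_0=\{\chi\in K:\chi(a)\neq0\}$ and $\mathcal U_0=\{U_0\}$. Let $\mathcal U_{n+1}$ consist of $\mathcal U_n$ and all sets $U(j,m,n)$ which are defined, where $U\in\mathcal U_n$ and $j,m\leq n$. These families are finite, so
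$$
A_{j,m}=\{n: U\cap O(j,m,n)\neq\emptyset\mbox{ for all }U\in\mathcal U_m\}\in p_j.
$$
Apply Lemma~\ref{Le:sel} to these sets. By induction, $U_{i+1}=U_i(j_i,m_i,n_i)$ is defined and belongs to $\mathcal U_{m_{i+1}}$. By compactness there is $\chi\in\bigcap_i U_i$. Then $\chi(a)\neq0$ and $\chi\in O(j_i,m_i,n_i)$ for each $i$. Since $m_i\to\infty$, each sequence $\chi\circ\tau_{j,l}$ tends to $0$ along the set $\{n_i:j_i=j\}\in p_j$.
\end{proof}

\begin{theorem}\label{Th:Con}
Assume that there are $\cont$ pairwise non-isomorphic selective ultrafilters. Then every abelian group satisfying {\rm (A)} and {\rm (B)} admits a countably compact group topology.
\end{theorem}

\begin{proof}
We may assume that $G$ is infinite. Below, $q$ is either a prime power or $\infty$. For $q=\ell^k$, with $\ell$ prime, put $V_q=\ell^{k-1}G[\ell^k]$ and $\kappa_q=|V_q|$. Put also $\kappa_\infty=r(G)$. By (A) and (B), each infinite $\kappa_q$ satisfies $\kappa_q^\omega=\kappa_q$. Fix an enumeration of the possible $q$ in type $\omega$. Order lexicographically the pairs $(\alpha,q)$ such that $\kappa_q$ is infinite and $\alpha<\kappa_q$. Then $(\alpha,q)$ has fewer than $\kappa_q$ predecessors.\smallskip

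\textit{Step~1. An independent set.} By recursion in this order choose, for finite $q$, an element $v_{\alpha,q}\in V_q$ outside the subgroup generated by the earlier ones. Write it as $\ell^{k-1}y_{\alpha,q}$, where $y_{\alpha,q}$ has order $q=\ell^k$, and put $Y_q=\{y_{\alpha,q}:\alpha<\kappa_q\}$. If $\kappa_q$ is finite, put $Y_q=\emptyset$. Let $Y_\infty$ be an independent set of $\kappa_\infty$ elements of infinite order. Then $Y=\bigcup_q Y_q$ is independent.

Let $D_y$ be the divisible hull of the cyclic group generated by $y\in Y$. The natural embedding of the subgroup generated by $Y$ in $\bigoplus_{y\in Y}D_y$ extends to a homomorphism $(\rho_y)_{y\in Y}\colon G\to\bigoplus_{y\in Y}D_y$. For $x\in G$, the set $\supp x=\{y:\rho_y(x)\neq0\}$ is finite. For $\sigma\in G^\omega$, the set $\supp\sigma=\bigcup_n\supp\sigma(n)$ is countable.\smallskip

\textit{Step~2. Basic sequences.} Let $J$ be the set of pairs $j=(A,d)$, where $A\subset\omega$ is infinite and $d\in\N$. Choose pairwise non-isomorphic selective ultrafilters $p_j$, for $j\in J$. Replacing each by an isomorphic copy, we may assume that $A\in p_j$ for $j=(A,d)$. Let $L_j$ be the image of $M(p_j,d)$ in $G^\omega/p_j$. By Lemma~\ref{Le:cyc} and Theorem~\ref{Th:Kul},
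$$
L_j=G\oplus\bigoplus_{s\in B_j}\langle s\rangle,
$$
where each $s\in B_j$ has prime power or infinite order. Let $S$ be the disjoint union of the sets $B_j$. For $s\in B_j$ put $p_s=p_j$, and choose a representative $\sigma_s\in G^\omega$ of $s$. If $s$ has finite order $q$, take $\sigma_s$ with values in $G[q]$.

Suppose that $B_j$ has an element $s$ of order $q=\ell^k$. Then $\ell^{k-1}s$ lies in $V_q^\omega/p_j$ but not in $G$, so $\kappa_q$ is infinite. Distinct such $s$ give distinct multiples, so there are at most $\kappa_q^\omega=\kappa_q$ of them. If $B_j$ has an element of infinite order, then $G$ is unbounded, and by (B) there is $e\in\N$ with $|eG|=\kappa_\infty$. Considering the multiples $es\in(eG)^\omega/p_j$, we get the same bound for $q=\infty$. Since $|J|=\cont$, the set $S$ has at most $\kappa_q$ elements of order $q$, and none if $\kappa_q$ is finite.

Label the elements of $S$ of order $q$ by distinct pairs $(\alpha,q)$. This well-orders $S$. By recursion choose distinct elements $y_s\in Y$, for $s\in S$, such that $y_s$ has the same order as $s$ and $y_s\notin\supp\sigma_t$ for all $t\leq s$. This is possible since fewer than $\kappa_q$ elements of $Y_q$ are excluded at each stage. Thus
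\begin{equation}\label{Eq:wf}
y_t\in\supp\sigma_s\ \mbox{ implies }\ t<s.
\end{equation}

\textit{Step~3. Characters.} Let $\Gamma$ be the group of characters $\chi$ of $G$ such that
\begin{equation}\label{Eq:lim}
\chi(y_s)=\plim{p_s}\chi(\sigma_s(n))
\end{equation}
for all $s\in S$. We claim that $\Gamma$ separates the points of $G$.

Let $a\in G\setminus\{0\}$. Take a countable set $S_0\subset S$ such that $t\in S_0$ whenever $y_t$ lies in $\supp a$ or in $\supp\sigma_s$ for some $s\in S_0$. Let $C_j$ be the subgroup of $G^\omega$ generated by the sequences $\sigma_s-y_s$ with $s\in S_0\cap B_j$. If the class of $\sum k_s(\sigma_s-y_s)$ lies in $G$, then $\sum k_ss\in G$. Then $k_ss=0$ for each $s$, and hence $k_sy_s=0$, so this class is zero. We may therefore apply Lemma~\ref{Le:char} to a countably infinite set of indices containing all $j$ with $S_0\cap B_j\neq\emptyset$. It gives a character $\chi_0$ such that $\chi_0(a)\neq0$ and (\ref{Eq:lim}) holds for $\chi_0$ and all $s\in S_0$.

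We now correct $\chi_0$. Define characters $\psi_s$ of $D_{y_s}$ by recursion on $s\in S$. For $s\in S_0$ put $\psi_s=0$. For $s\notin S_0$, let $\chi_{<s}=\chi_0+\sum_{t<s}\psi_t\rho_{y_t}$ and choose $\psi_s$ with
$$
\psi_s(y_s)=-\chi_0(y_s)+\plim{p_s}\chi_{<s}(\sigma_s(n)).
$$
Such a character exists because, if $y_s$ has finite order $q$, the right-hand side is annihilated by $q$. Put $\chi=\chi_0+\sum_{t\in S}\psi_t\rho_{y_t}$; the sum is finite at each point.

We have $\chi(y_s)=\chi_0(y_s)+\psi_s(y_s)$, and $\chi\circ\sigma_s=\chi_{<s}\circ\sigma_s$ by (\ref{Eq:wf}). So (\ref{Eq:lim}) holds for $s\notin S_0$. By the choice of $S_0$, the characters $\chi$ and $\chi_0$ agree at $a$, and at $y_s$ and $\sigma_s(n)$ for $s\in S_0$. Hence $\chi\in\Gamma$ and $\chi(a)\neq0$.\smallskip

\textit{Step~4. The topology.} Give $G$ the coarsest topology which makes all members of $\Gamma$ continuous. It is a Hausdorff group topology, and in it $y_s$ is the $p_s$-limit of $\sigma_s$. Let $g\in G^\omega$. By (b) of Lemma~\ref{Le:cyc}, the class of $g$ belongs to $L_j$ for some $j$. Write it as a finite sum $x+\sum k_ss$, where $x\in G$ and $s\in B_j$. Then $x+\sum k_sy_s$ is the $p_j$-limit of $g$, and hence a cluster point of $g$.
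\end{proof}

If $G$ is countably compact, then so is each group $dG[n]$, being a continuous image of a closed subgroup. Combining Theorems~\ref{Th:vD}, \ref{Th:rank} and~\ref{Th:Con}, we obtain a description of large groups which needs no cardinal arithmetic hypothesis.

\begin{corollary}
Assume that there are $\cont$ pairwise non-isomorphic selective ultrafilters. Let $G$ be an abelian group such that each $dG[n]$, with $d\geq1$ and $n\geq0$, is finite or has cardinality at least $\beth_\omega$. Then $G$ admits a countably compact group topology if and only if it satisfies {\rm (A)} and {\rm (B)}.
\end{corollary}

Under $GCH$ the restriction on size disappears, apart from one case.

\begin{theorem}\label{Th:GCH}
Assume $GCH$. Let $G$ be an abelian group with $(r(G),\delta(G))\neq(\aleph_1,\aleph_2)$. The following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ admits a countably compact group topology;
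\item[{\rm (b)}] each cardinal $|dG[n]|$, with $d\geq1$ and $n\geq0$, is finite or has uncountable cofinality, and either $G$ is bounded or $r(G)=\delta(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under $GCH$, condition (b) is the conjunction of (A) and (B). So (b) implies (a) by Theorem~\ref{Th:Con}.

Assume (a). An infinite cardinal of countable cofinality is either $\aleph_0$ or at least $\aleph_\omega=\beth_\omega$. Hence (A) follows from Theorems~\ref{Th:PS} and~\ref{Th:vD}. Let $G$ be unbounded and $r=r(G)$, so that $r\geq\aleph_1$. If $r\geq\aleph_2$, then $r$ is tame by (a) or (c) of Lemma~\ref{Le:tame}, and $\delta(G)=r$ by Theorem~\ref{Th:rank}. If $r=\aleph_1$, the same theorem gives $\delta(G)\leq\aleph_2$, so $\delta(G)=\aleph_1$ by our hypothesis.
\end{proof}

The excluded pair does occur for countably compact groups in the model of Theorem~\ref{Th:DS}, where $CH$ holds. We do not know whether $GCH$ decides this case. A natural test is the following.

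\begin{question}
Does $GCH$ imply that the abstract group $H_\cont$ admits a countably compact group topology?
\end{question}

\end{document}
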